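\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tor}{tor}

\begin{document}
\title[A short construction of surfaces with no universal zero-cycle]{A short construction of surfaces with representable $\CH_0$-group and no universal zero-cycle}
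\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 14C25, 14C30, secondary 14J27}
\keywords{zero-cycles, bielliptic surfaces, integral Hodge conjecture}

\begin{abstract}
We give a short proof of Alexandrou's theorem that a smooth projective complex surface with representable $\CH_0$-group need not have a universal $0$-cycle. The proof uses one explicit pencil of surfaces, the properness of Hilbert schemes, and a count of projectors on the $2$-torsion of an elliptic curve. It also removes his hypothesis on endomorphisms: every complex elliptic curve is the Albanese variety of such a surface.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth projective variety $X$ of dimension $d$ over $\bbC$, with its surjective Abel--Jacobi map
$$
\alpha_X\colon\CH_0(X)_{\hom}\longrightarrow\Alb(X)
$$
on $0$-cycles of degree zero. The group $\CH_0(X)$ is called \emph{representable} when $\alpha_X$ is bijective. Voisin introduced the following way of asking for an algebraic section of $\alpha_X$.

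\begin{definition}[{\cite[Definition 1.1]{Voisin}}]\label{def:universal}
A \emph{universal $0$-cycle} for $X$ is a class $\Gamma\in\CH^d(\Alb(X)\times X)$ with $\alpha_X\bigl(\Gamma_*([z]-[0])\bigr)=z$ for every $z\in\Alb(X)$.
\end{definition}

Colliot-Th\'el\`ene \cite[Question 3.6]{CT} asked whether a variety with representable $\CH_0$-group can fail to have a universal $0$-cycle. Voisin \cite{Voisin} found such a threefold, using work of Benoist and Ottem \cite{BO}. Alexandrou \cite[Theorem 1.3]{Alexandrou} then found such surfaces, answering a question of Totaro. In his theorem the Albanese variety is any elliptic curve $E$ for which $\End(E)$ is $\Z$ or the maximal order of $\Q(\sqrt{-c})$ with $c\in\{1,2,3,11,19,43,67,163\}$.

We give a simpler proof of that theorem, which needs no condition on $E$.

\begin{theorem}\label{thm:main}
Every elliptic curve $E$ over $\bbC$ is the Albanese variety of a smooth projective surface $S$ that has representable $\CH_0$-group and no universal $0$-cycle.
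\end{theorem}

The surfaces are explicit. Call an ordered basis $(a,b)$ of $E[2]$ \emph{admissible} if no $g\in\End(E)$ satisfies $g(a)=a$ and $g(b)=0$. Such a basis always exists (Lemma \ref{lem:basis}). Let $G=E[2]$ act on $E$ by translations and on $\bbP^1\times\bbP^1$ by
\begin{equation}\label{eq:action}
a\cdot(x,y)=(-x,y),\qquad b\cdot(x,y)=(x,-y).
\end{equation}
This action preserves each of the curves of bidegree $(2,2)$
\begin{equation}\label{eq:pencil}
D_t\colon\quad (x^2-1)(y^2-1)=t\qquad(t\in\bbC).
\end{equation}

\begin{theorem}\label{thm:explicit}
Let $(a,b)$ be admissible. For all $t\in\bbC$ outside a countable set,
$$
S_t:=(E\times D_t)/G
$$
is a bielliptic surface of type $2$ with Albanese variety $E$, with representable $\CH_0$-group, and with no universal $0$-cycle.
\end{theorem}

The application in \cite[Corollary 1.5]{Alexandrou} extends accordingly.

\begin{corollary}\label{cor:hodge}
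For every complex elliptic curve $E$, there is a bielliptic surface $S$ of type $2$ with $\Alb(S)\cong E$ such that $H^4(E\times S,\Z)/\tor$ contains a non-algebraic Hodge class.
\end{corollary}

The geometric idea is Alexandrou's. He degenerates a bielliptic surface of type $2$ to a union of two surfaces ruled over double covers $E_1,E_2$ of $E$, and obtains a contradiction because $E_1\times E_2\to E$ has no section. His degeneration is built from a N\'eron model with reduction of type $\mathbf I_4$. To pass to the special fibre he restricts a cycle on a regular model to each component. This uses semistable resolution after base change, $\ell$-adic cohomology with supports and absolute purity. He then extends the ground field by a rigidity theorem for Chow groups, assuming that $\End(E)$ is a principal ideal domain.

None of these tools is needed here. The surfaces $S_t$ form a pencil in one fixed threefold $Y$ over $E$, and being a universal $0$-cycle depends only on the homology class in $E\times Y$. We may therefore move the cycle into $E\times S_0$ and sort its irreducible curves according to the component that contains them. Moving curves by means of Hilbert schemes is the method of Koll\'ar's counterexample to the integral Hodge conjecture \cite{Trento}; see also \cite{SV}. Finally, the arithmetic of Heegner fields is replaced by the freedom to choose $(a,b)$. Up to scaling the coordinates, \eqref{eq:pencil} is Edwards' normal form of an elliptic curve \cite{Edwards}.

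Section \ref{sec:prelim} fixes notation and produces admissible bases. The obstruction is proved in \S\ref{sec:obstruction}, and the pencil is described in \S\ref{sec:pencil}. In \S\ref{sec:main} we combine the two and comment on other ground fields.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\bbC$, except in Remark \ref{rem:fields}. \emph{Very general} means outside a countable subset of $\bbC$. An elliptic curve $E$ is identified with $\CH_0(E)_{\hom}=\Pic^0(E)$ by $z\mapsto[z]-[0]$. For $0\neq c\in E[2]$, multiplication by $2$ induces an isogeny
$$
u_c\colon E/\gen{c}\longrightarrow E,\qquad z\bmod c\longmapsto 2z.
$$
The class of $z$ in $E/\gen c$ is $2$-torsion exactly when $2z\in\gen c$. Hence
\begin{equation}\label{eq:torsion}
u_c\bigl((E/\gen c)[2]\bigr)\subset\gen c.
\end{equation}

\subsection{Correspondences}
Let $E,E'$ be elliptic curves, let $f\colon V\to E'$ be a morphism from a projective scheme, and let $\Gamma$ be a $1$-cycle on $E\times V$. The divisor $(\Id\times f)_*\Gamma$ on $E\times E'$ acts on $0$-cycles of degree zero. This gives a homomorphism of elliptic curves
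$$
f_\Gamma\colon E\longrightarrow E'.
$$
It does not change if $V$ is replaced by a closed subscheme $V'$ such that $\Gamma$ is supported on $E\times V'$. We use three standard properties; cf.\ \cite[\S16.1]{Fulton}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:homology} The map $f_\Gamma$ is additive in $\Gamma$ and depends only on the homology class of $\Gamma$. Indeed, that class determines the action of $f_\Gamma$ on $H_1(E,\Z)$.
\item\label{it:functorial} For an isogeny $u\colon E'\to E''$, one has $(u\circ f)_\Gamma=u\circ f_\Gamma$.
\item\label{it:universal} If $V$ is a smooth surface with Albanese morphism $f\colon V\to E$, then $f_\Gamma=\alpha_V\circ\Gamma_*$. So $\Gamma$ is a universal $0$-cycle if and only if $f_\Gamma=\Id_E$.
\end{enumerate}

\subsection{Admissible bases}

\begin{lemma}\label{lem:basis}
For every complex elliptic curve $E$, the group $E[2]$ has an admissible basis.
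\end{lemma}

\begin{proof}
The six ordered bases $(a,b)$ of $E[2]$ give six distinct projectors $a\mapsto a$, $b\mapsto0$. The ring $\End(E)$ is free of rank at most $2$ over $\Z$, so it acts on $E[2]$ through a quotient $\End(E)/2$ with at most four elements. It therefore misses one of the projectors.
\end{proof}

\section{An obstruction on the 2-torsion}\label{sec:obstruction}

We first recall the standard argument that moves curves from a very general fibre to a special one.

\begin{lemma}\label{lem:move}
Let $W$ be a smooth projective variety, and let $\mathcal W\subset W\times\bbA^1$ be a closed subscheme with fibres $W_t\subset W$. For very general $t$, every $1$-cycle on $W_t$ is homologous in $W$ to a $1$-cycle on $W_0$.
\end{lemma}

\begin{proof}
The relative Hilbert scheme $\Hilb(\mathcal W/\bbA^1)$ is a countable disjoint union of projective $\bbA^1$-schemes \cite{Grothendieck}. So it has countably many irreducible components, and the image of each one is either a point or all of $\bbA^1$. Take $t$ different from all these points, and let $Z\subset W_t$ be an integral curve. A component containing the point $[Z]$ then surjects onto $\bbA^1$, so it also contains a point $[Z_0]$ with $Z_0\subset W_0$. Thus $Z$ and $Z_0$ belong to a flat family of subschemes of $W$ with irreducible base. Their associated $1$-cycles are algebraically equivalent in $W$, hence homologous. The lemma follows by linearity.
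\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $(a,b)$ be an admissible basis of $E[2]$. Let $\phi\colon Y\to E$ be a morphism from a smooth projective variety, and let $\mathcal S\subset Y\times\bbA^1$ be a closed subscheme with fibres $S_t$. Assume that $S_0$ is the union of two closed subvarieties $R_a$ and $R_b$, and that $\phi|_{R_c}$ factors through $u_c$ for $c=a,b$. Then, for very general $t$, no $1$-cycle $\Gamma$ on $E\times S_t$ satisfies $\phi_\Gamma=\Id_E$.
\end{proposition}

\begin{proof}
By \ref{it:homology} and Lemma \ref{lem:move}, applied to $W=E\times Y$ and $\mathcal W=E\times\mathcal S$, it is enough to rule out such a cycle on $E\times S_0$.

Suppose that $\Gamma$ is one. Each irreducible curve in $E\times S_0$ lies in $E\times R_a$ or in $E\times R_b$, so we can write $\Gamma=\Gamma_a+\Gamma_b$ with $\Gamma_c$ supported on $E\times R_c$. Put $g_c:=\phi_{\Gamma_c}\in\End(E)$. By \ref{it:functorial}, $g_c$ is a homomorphism $E\to E/\gen c$ followed by $u_c$. With \eqref{eq:torsion}, this gives
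$$
g_a+g_b=\Id_E,\qquad g_a(E[2])\subset\gen a,\qquad g_b(E[2])\subset\gen b.
$$
So $g_a$ and $g_b$ restrict to the two projectors of $E[2]=\gen a\oplus\gen b$. In particular $g_a(a)=a$ and $g_a(b)=0$, which contradicts admissibility.
\end{proof}

\section{A pencil of bielliptic surfaces of type 2}\label{sec:pencil}

Fix any basis $(a,b)$ of $G=E[2]$, acting as in \eqref{eq:action}. The diagonal action of $G$ on $E\times\bbP^1\times\bbP^1$ is free, because it is free on $E$. We obtain a smooth projective threefold and a morphism
$$
Y:=(E\times\bbP^1\times\bbP^1)/G,\qquad \phi\colon Y\longrightarrow E,\quad (z,x,y)\longmapsto 2z.
$$
With $x=x_1/x_0$ and $y=y_1/y_0$, the equation of $D_t$ reads
$$
(x_1^2-x_0^2)(y_1^2-y_0^2)=t\,x_0^2y_0^2.
$$
It is $G$-invariant, so it defines a closed subscheme $\mathcal S\subset Y\times\bbA^1$ with fibres $S_t=(E\times D_t)/G$.

\begin{proposition}\label{prop:pencil}
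The family $\mathcal S$ has the following properties.
\begin{enumerate}
\item\label{it:special} The fibre $S_0$ is a union of two surfaces $R_a$ and $R_b$, and $\phi|_{R_c}$ factors through $u_c$ for $c=a,b$.
\item\label{it:smooth} For $t\neq0,1$, the fibre $S_t$ is a smooth bielliptic surface of type $2$.
\item\label{it:chow} For $t\neq0,1$, the map $\phi|_{S_t}$ is the Albanese morphism of $S_t$, and $\CH_0(S_t)$ is representable.
\end{enumerate}
\end{proposition}

Given \eqref{it:smooth}, assertion \eqref{it:chow} is classical \cite{BKL}. For completeness we include a direct proof, which is a variant of the usual one; compare \cite[Lemma 3.1]{Voisin}.

\begin{proof}
\eqref{it:special} The curve $D_0$ is the union of $L_a:=\bbP^1\times\{\pm1\}$ and $L_b:=\{\pm1\}\times\bbP^1$. Put $R_c:=(E\times L_c)/G$. The two disjoint lines of $L_a$ are preserved by $a$ and exchanged by $b$, so
$$
R_a\cong\bigl(E\times\bbP^1\times\{1\}\bigr)/\gen a.
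$$
The first projection induces a morphism $R_a\to E/\gen a$, whose composite with $u_a$ is $\phi|_{R_a}$. The case of $R_b$ is symmetric.

\eqref{it:smooth} On the affine part of $D_t$, the factors $x^2-1$ and $y^2-1$ do not vanish, since $t\neq0$. The partial derivatives $2x(y^2-1)$ and $2y(x^2-1)$ can thus both vanish only at $(0,0)$, which is not on $D_t$ since $t\neq1$. Each of the lines $x=\infty$ and $y=\infty$ meets $D_t$ in two distinct points, hence transversally. So $D_t$ is smooth of bidegree $(2,2)$, and is therefore connected of genus one.

The group $G\cong(\Z/2)^2$ acts faithfully on $D_t$. The double cover $y\colon D_t\to\bbP^1$ is the quotient by $a$, so $D_t/G\cong\bbP^1$. By definition, $S_t$ is then a bielliptic surface of type $2$. It is smooth because $G$ acts freely on $E\times D_t$.

\eqref{it:chow} Write $A:=\CH_0(S_t)_{\hom}$. This group is divisible, being generated by images of Jacobians of curves. For $(z,p)\in E\times D_t$, let $[z,p]\in\CH_0(S_t)$ be the class of its image. The points $p_a:=(\infty,1)$ and $p_b:=(1,\infty)$ of $D_t$ are fixed by $a$ and $b$ respectively. We have $2[z+a]=2[z]$ in $\CH_0(E)$. We also have $[p]+[ap]=2[p_a]$ in $\CH_0(D_t)$, since both sides are fibres of $y$. As $[z,p]=[z+a,ap]$, it follows that
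\begin{equation}\label{eq:four}
4[z,p]=2[z,p]+2[z+a,ap]=2[z,p]+2[z,ap]=4[z,p_a].
\end{equation}

Push-forward along $E\times\{p\}\to S_t$ is a homomorphism
$$
j\colon E\longrightarrow A,\qquad z\longmapsto[z,p]-[0,p].
$$
By \eqref{eq:four}, it is independent of $p$ on $4E=E$, and its image contains $4A=A$. Taking $p=p_a$ gives $j(a)=0$, and taking $p=p_b$ gives $j(b)=0$. Since $\phi_*\circ j$ is multiplication by $2$, the map $\phi_*\colon A\to E$ is surjective with kernel $j(E[2])=0$.

This bijection factors as $A\to\Alb(S_t)\to E$, where the first map is the surjection $\alpha_{S_t}$. Hence $\alpha_{S_t}$ is bijective and $\Alb(S_t)\to E$ is an isomorphism.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Surfaces with no universal 0-cycle}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:explicit}]
Let $(a,b)$ be an admissible basis of $E[2]$; one exists by Lemma \ref{lem:basis}. For $t\neq0,1$, Proposition \ref{prop:pencil} shows that $S_t$ is a bielliptic surface of type $2$ with Albanese morphism $\phi\colon S_t\to E$ and representable $\CH_0$-group. Part \eqref{it:special} of the same proposition allows us to apply Proposition \ref{prop:obstruction}. So for very general $t$, no $1$-cycle $\Gamma$ on $E\times S_t$ satisfies $\phi_\Gamma=\Id_E$. By \ref{it:universal}, $S_t$ has no universal $0$-cycle.
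\end{proof}

The next two remarks are not needed for the results of the introduction.

\begin{remark}\label{rem:sharp}
Admissibility is also necessary. Suppose that $g_a\in\End(E)$ fixes $a$ and kills $b$, and put $g_b:=\Id_E-g_a$. The inclusion $g_c(E[2])\subset\gen c$ says that $g_c$ maps $H_1(E,\Z)$ into the image of $H_1(E/\gen c,\Z)$ under $u_c$. Thus $g_c=u_c\circ h_c$ for a homomorphism $h_c\colon E\to E/\gen c$. The map $z\mapsto(z,p_c)$ induces $i_c\colon E/\gen c\to S_t$ with $\phi\circ i_c=u_c$. The graphs of $i_a\circ h_a$ and $i_b\circ h_b$ then add up to a universal $0$-cycle, for every $t\neq0,1$. This is the construction of \cite[Example 5.2]{Alexandrou}, where $E$ has complex multiplication by the maximal order of $\Q(\sqrt{-7})$. For that curve, Theorem \ref{thm:explicit} applies with a different basis.
\end{remark}

\begin{remark}\label{rem:fields}
Over other fields, specialization of Chow groups can take the place of Lemma \ref{lem:move}. Let $\mathcal O$ be a discrete valuation ring in which $2$ is invertible, and let $t\neq0$ lie in its maximal ideal. Let $E$ be an elliptic curve over $\mathcal O$ with constant $2$-torsion, whose geometric special fibre $\bar E$ is not supersingular. Then $\End(\bar E)$ has rank at most $2$, so the count in Lemma \ref{lem:basis} gives a basis $(a,b)$ that is admissible for $\bar E$. The formulas of \S\ref{sec:pencil} define a projective $\mathcal O$-scheme $S_t$, whose geometric special fibre is the union $S_0=R_a\cup R_b$ attached to $\bar E$.

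We claim that no $1$-cycle $\Gamma$ on $E\times S_t$, over any algebraically closed field containing $\mathcal O$, satisfies $\phi_\Gamma=\Id$. This equality means that $(\Id\times\phi)_*\Gamma$ is linearly equivalent to the sum of the diagonal and of divisors pulled back from the two factors. The cycle and this relation would be defined over a finitely generated extension of the fraction field of $\mathcal O$, and the valuation extends to a discrete valuation of that extension. Specialization commutes with proper push-forward and flat pull-back \cite[\S20.3]{Fulton}. So it would give a cycle on $\bar E\times S_0$ satisfying a relation of the same form, over an algebraically closed extension of the residue field. Such an extension adds no endomorphisms to $\bar E$, and the second paragraph of the proof of Proposition \ref{prop:obstruction} gives a contradiction.

The case $\mathcal O=k[[t]]$ is the counterpart of \cite[Theorem 5.1]{Alexandrou}. In the spirit of \cite[Example 5.5]{Alexandrou}, one can also take $\mathcal O=\Z_{(5)}$, $t=5$ and $E\colon w^2=v^3-v$, which has good ordinary reduction at $5$. The resulting surface $S_5$ is defined over $\Q$ and has no universal $0$-cycle over $\bbC$.
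\end{remark}

\subsection{The integral Hodge conjecture}
The following deduction is the one in \cite[\S2]{Voisin} and \cite[\S5.2]{Alexandrou}.

\begin{proof}[Proof of Corollary \ref{cor:hodge}]
Let $S=S_t$ be as in Theorem \ref{thm:explicit}. Its Albanese morphism $\phi$ induces an isomorphism of Hodge structures $H_1(S,\Z)/\tor\to H_1(E,\Z)$. By Poincar\'e duality and the K\"unneth formula, the inverse is a Hodge class
$$
\delta\in H^1(E,\Z)\otimes\bigl(H^3(S,\Z)/\tor\bigr)\subset H^4(E\times S,\Z)/\tor.
$$
If $\delta$ were the class of a $1$-cycle $\Gamma$, then $\phi_\Gamma$ would act as the identity on $H_1(E,\Z)$. We would get $\phi_\Gamma=\Id_E$, so $\Gamma$ would be a universal $0$-cycle, contrary to Theorem \ref{thm:explicit}.
\end{proof}

\end{document}
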